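\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Lagrangian approach to quantum computations\\
with an asymptotically minimal number of time steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every quantum gate in dimension $n$ is shown to be exactly equal to a sum over
paths in discrete phase space with a real Hamiltonian of the form ``kinetic
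plus potential energy'' and with $(\frac12+o(1))n$ time steps. The constant
$\frac12$ is optimal. Equivalently, every $n\times n$ unitary matrix is a
product of $(1+o(1))n$ diagonal unitaries interleaved with discrete Fourier
transforms. The best previous bound was $2n+5$, for even $n$, and counting
parameters gives the lower bound $n+1$. The result holds for both even and odd
$n$ and uses no auxiliary dimensions. It is an asymptotic existence theorem.
\end{abstract}

\section{Introduction}

A Lagrangian description of a quantum gate $S$ assigns an action to each path
and recovers the matrix elements of $S$ by interference. For an
$n$-dimensional Hilbert space, Vlasov \cite{Vlasov} proposed sums over paths in
the phase space $\mathbb Z_n\times\mathbb Z_n$,
\begin{equation}
\bra{q_N}S\ket{q_0}=\frac1{n^N}
\sum_{\substack{q_1,\dots,q_{N-1}\\ p_0,\dots,p_{N-1}}}
\exp\Bigl(i\sum_{k=0}^{N-1}\Bigl[\frac{2\pi}{n}p_k(q_{k+1}-q_k)
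-H_k(p_k,q_k)\Delta t\Bigr]\Bigr).
\label{PathSum}
\end{equation}
With the symbol of the Hamiltonian in place of $H_k$, this formula is an
approximation. In \cite{Vlasov} it is made precise by an ``effective
Hamiltonian,'' the logarithm of the symbol of the gate. That function is in
general complex, and it is infinite where the symbol vanishes. The paths then
carry arbitrary complex weights instead of phases.

How many time steps are needed if \Eq{PathSum} has to be precise and the
action has to be that of an ordinary mechanical system,
\begin{equation}
H_k(p,q)=\mathcal T_k(p)+\mathcal V_k(q),\qquad
\mathcal T_k,\mathcal V_k:\mathbb Z_n\to\mathbb R\,?
\label{Mech}
\end{equation}
In linear optics the same question asks how many phase masks, separated by
Fourier transforms, are needed for an arbitrary unitary matrix. One time step
corresponds to two masks. At least $n+1$ masks are necessary. For even $n$ it
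is known that $6n+1$ suffice \cite{LLM}, and more recently that $2n+5$ suffice
\cite{GQ}, where the remaining factor of two is left as an open problem. The
present paper removes this factor asymptotically, in all dimensions.

Section~\ref{Rev} recalls the finite-dimensional formalism, states the result
and collects tools. The proof is given in Section~\ref{Prec}. Related work and
the limitations of the result are discussed in Section~\ref{Disc}.

\section{Finite-dimensional case revisited}
\label{Rev}

\subsection{Weyl pair and sums over paths}
\label{Weyl}

Let $\omega=e^{2\pi i/n}$. The Weyl pair and the Fourier transform are
\[
\hat U\ket q=\ket{q+1},\qquad \hat V\ket q=\omega^q\ket q,\qquad
F_{jk}=\omega^{jk}/\sqrt n .
\]
A {\em mask} is a diagonal unitary matrix. For the Hamiltonian (\ref{Mech}),
one step of \Eq{PathSum} is the matrix $FDF^\dagger D'$ with the masks
$D=e^{-i\mathcal T_k\Delta t}$ and $D'=e^{-i\mathcal V_k\Delta t}$.

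Let $N(n)$ be the least $N$ such that every $S\in U(n)$ has the form
(\ref{PathSum}), (\ref{Mech}). Let $M(n)$ be the least $M$ such that every
$S\in U(n)$ equals $D_1FD_2F\cdots FD_M$ for some masks $D_j$. Throughout,
$C$ and $c$ denote positive absolute constants, which may change from line to
line.

\begin{theorem}
\label{Main}
For all $n\ge3$,
\begin{align*}
n+1&\le M(n)\le n+\frac{Cn}{(\log\log n)^{1/3}},\\
\frac{n+1}2&\le N(n)\le\frac n2+\frac{Cn}{(\log\log n)^{1/3}}.
\end{align*}
\end{theorem}

The lower bounds are the usual count. A product with $M$ masks depends smoothly
on $M(n-1)+1$ parameters, so such products have measure zero in $U(n)$ unless
$M\ge n+1$.

For the upper bounds, define the {\em length} $\len S$ as the least number of
factors $F$ in a product of masks and $F$'s equal to $S$. It is subadditive and
ignores global phases. Since $F^\dagger=F^3$, we have
$\len S^\dagger\le3\len S$, and every circulant unitary $FDF^\dagger$ has length
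at most 4. One circulant is cheaper. With $\zeta=-e^{i\pi/n}$ the function
$\zeta^{q^2}$ has period $n$, and
\begin{equation}
\Gamma_{jk}=\zeta^{-(j-k)^2}/\sqrt n=\zeta^{-j^2}F_{jk}\,\zeta^{-k^2}
\quad\text{satisfies}\quad
\len\Gamma=1,\quad \Gamma\hat V\Gamma^\dagger=\zeta\hat V\hat U^{-1}.
\label{Chirp}
\end{equation}

Theorem~\ref{Main} follows from the estimate
\begin{equation}
\len S\le n+Cn(\log\log n)^{-1/3}\qquad\text{for all }S\in U(n).
\label{Goal}
\end{equation}
Indeed, $F^4=1$ and $F^3\Gamma F$ is a mask, so the identity can be written
with four and with five factors $F$. Hence any product can be padded by any
number $\ge12$ of such factors, which gives the bound on $M(n)$. Next, the
reflection $F^2$ commutes with $F$ and normalizes the masks. Write $SF^{2N}$ as
a product with $2N$ factors $F$, substitute $FDF=(FDF^\dagger)F^2$ and move the
reflections to the right. This expresses $S$ by $N+1$ time steps.

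\subsection{Norms and random bases}

We use the {\em normalized} trace $\tau=\tr/n$ and the norms
$\|A\|_p=\tau(|A|^p)^{1/p}$. For Hermitian $A,B$ one has the standard bounds
\begin{equation}
\begin{gathered}
\|e^{iA}-e^{iB}\|_p\le\|A-B\|_p,\\
\|e^{iA}e^{iB}-e^{i(A+B)}\|_p\le\tfrac12\|[A,B]\|_p\le\|A\|_{2p}\|B\|_{2p}.
\end{gathered}
\label{Trot}
\end{equation}
Let $\Hs$ be the space of traceless Hermitian matrices with scalar product
$\langle A,B\rangle=\tau(AB)$, and $d=\dim\Hs=n^2-1$. Traces and
Hilbert--Schmidt norms $\|\cdot\|_{\rm HS}$ of operators {\em on} $\Hs$ are not
normalized. Up to a global phase, any unitary $W$ is $e^{iX}$ with $X\in\Hs$,
$\|X\|_\infty\le2\pi$ and $\|X\|_2\le\frac\pi2\|W-1\|_2$: take the traceless
part of the principal logarithm.

For a unitary $Q$, the {\em torus} $\tor_Q\subset\Hs$ consists of the matrices
that are diagonal in the basis $Q\ket q$. The orthogonal projector onto it is
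$\Pi_Q$. For $Y\in\tor_Q$ we have $\len e^{iY}\le4\len Q$.

Three published results are used.
\begin{itemize}
\item[(A)] \cite[Main Result 1]{NHKW} Let $Q=D_1FD_2F^\dagger D_3$ with
independent uniformly random masks. For fixed $t$, the mean of
$Q^{\otimes t}\otimes\bar Q^{\otimes t}$ differs from its Haar mean by
$O_t(1/n)$ in operator norm.
\item[(B)] (Poincar\'e inequality, see \cite{MM}.) For Haar measure on $U(n)$,
${\rm Var}\,f\le(C/n)\,\E|\nabla f|^2$. The gradient refers to the unnormalized
metric $\tr A^\dagger A$.
\item[(C)] (Sudakov minoration for random signs \cite{Tal}.) Let
$T\subset\mathbb R^k$ be a finite set with pairwise Euclidean distances at least
$a$ and all coordinates at most $b$ in modulus. For independent uniform signs
$\chi_j$,
\[
\E\max_{t\in T}\sum_j\chi_jt_j\ge c\min\bigl(a\sqrt{\log|T|},\,a^2/b\bigr).
\]
\end{itemize}
From now on $n$ is sufficiently large, except in Lemma~\ref{RankOne}.

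\begin{lemma}
\label{Design}
There is a probability measure $\nu$ on unitaries of length at most $C$ which
agrees exactly with Haar measure on all polynomials of bidegree $(t,t)$ in
$Q,\bar Q$ with $t\le8$.
\end{lemma}

\begin{proof}
It is enough to treat $t=8$, since $\tau(QQ^\dagger)=1$. Let $Q$ be a product of
101 independent copies of the matrix in (A). Its error in (A) is at most
$n^{-100}$ for $t\le16$. Polynomials of bidegree $(t,t)$ form a
translation-invariant space of dimension at most $n^{4t}$. By the Peter--Weyl
expansion, the mean of such a polynomial $f(Q)$ differs from its Haar mean by at
most $n^{-36}\sup|f|$.

Suppose that no measure on the compact support of $Q$ has the required moments.
By separation of convex sets, some real $f$ of bidegree $(8,8)$ has Haar mean
zero and is positive on this support. Normalize its Haar $L^2$ norm to 1, so that
$\sup|f|\le n^{16}$. Then $1-n^{-4}\le\E f^2\le n^{16}\,\E f\le n^{-4}$, which is
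impossible.
\end{proof}

\begin{lemma}
\label{Moments}
Let $Q\sim\nu$ and $X,W\in\Hs$. Let $x,y$ be unit vectors, either equal or
orthogonal. Then $\E\Pi_Q=1/(n+1)$ and
\begin{gather}
\bigl(\E|\bra xQ^\dagger XQ\ket y|^8\bigr)^{1/8}\le Cn^{-1/2}\|X\|_2,
\label{Entry}\\
\bigl(\E\langle W,(\Pi_Q-\E\Pi_Q)X\rangle^4\bigr)^{1/4}
\le Cn^{-3/2}\|W\|_2\|X\|_2 .
\label{Iso}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{Design} we may use Haar measure. The mean of $\Pi_Q$ is given by
Schur's lemma. Normalize $\tr X^2=\tr W^2=1$. For a uniform unit vector $v$,
\[
\E\bra vX\ket v^8=\frac{1}{n(n+1)\cdots(n+7)}
\sum_{\pi\in S_8}\ \prod_{\text{cycles }z\text{ of }\pi}\tr X^{|z|}
\le\frac{8!}{n^8}.
\]
This is \Eq{Entry} for $x=y$, and polarization gives the other case.

Put $X'=Q^\dagger XQ$, $W'=Q^\dagger WQ$, and let $f$ be
$\sum_aX'_{aa}W'_{aa}$ minus its mean. Its gradient is, up to sign,
$i[X',\diag W']+i[W',\diag X']$. Thus
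\[
|\nabla f|^2\le C\sum_{a,b}
\bigl(|X'_{ab}|^2|W'_{aa}|^2+|W'_{ab}|^2|X'_{aa}|^2\bigr),
\]
and $\E|\nabla f|^4\le Cn^{-4}$ by \Eq{Entry}. Apply (B) to $f$ and to $f^2$:
\[
\E f^2\le Cn^{-3},\qquad \E f^4\le(\E f^2)^2+Cn^{-3}(\E f^4)^{1/2}.
\]
Hence $\E f^4\le Cn^{-6}$, which is \Eq{Iso}.
\end{proof}

\section{Precise expression with a real action}
\label{Prec}

The proof of \Eq{Goal} uses one {\em main product} of length $(1+o(1))n$, in
which almost every mask is adjustable. All other factors together have length
$o(n)$. Some of them bring the target close to the identity, some make it
possible to adjust the main product until the error is very small, and the rest
remove a final error of low rank.

The parameters are
\begin{equation}
\begin{gathered}
L=\log\log n,\quad \varepsilon=L^{-1/3},\quad \eta=L^{-3},\quad
\rho=L^{-5},\quad \delta=e^{-\sqrt L},\\
\gamma=(\rho/12)^{1/\varepsilon},\qquad \kappa=1/(\gamma\eta),\qquad
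w=\lceil\eta n\rceil .
\end{gathered}
\label{Par}
\end{equation}
Since $\log\kappa=O(L^{1/3}\log L)$, we have $\kappa^a\delta\to0$ for every
fixed $a$. Also $1/\rho\le\kappa\le1/\delta=(\log n)^{o(1)}$.

\subsection{Gates of low rank}

\begin{lemma}
\label{RankOne}
For all $n\ge2$ and $T\in U(n)$, $\len T\le C\rank(T-1)\log n$.
\end{lemma}

\begin{proof}
For a unit vector $v$ put $R_v(\phi)=1+(e^{i\phi}-1)\ket v\bra v$ and
$l(v)=\sup_\phi\len R_v(\phi)$. By the spectral theorem it suffices to show
$l(v)\le C\log n$.

First, if unit vectors $u,v$ satisfy $|v_j|\le2|u_j|$ for all $j$, then
$l(v)\le3l(u)$. To see this, choose a mask $D$ with $|(Du+u)_j|=|v_j|$, and put
$\mu=\bra uD\ket u$. Since $Du+u$ is a unit vector, $\re\mu=-\frac12$. Hence
$1+1/\mu=e^{i\phi}$ for a real $\phi$, and $R_u(\phi)Du=Du+u$. So $v=Bu$ with
$B=D'R_u(\phi)D$ for a mask $D'$, and $R_v(\psi)=BR_u(\psi)B^\dagger$.

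For a mask $D$ of random signs, Hoeffding's inequality shows that with positive
probability all entries of $FDv$ are at most $\sqrt{C\log n/n}$. At an additional
length of 4 we may therefore assume $n|v_j|^2\le C\log n$. Define unit vectors
$u^{(k)}$, with $u^{(0)}=v$, by
\[
|u^{(k)}_j|^2=4^{-k}|v_j|^2+(1-4^{-k})/n .
\]
Then $|u_j^{(k)}|\le2|u_j^{(k+1)}|$. For the least $k$ with $4^k\ge C\log n$,
all entries of $u^{(k)}$ are at most $2/\sqrt n$. The uniform vector has
$l\le4$, because its $R(\phi)$ is circulant. Thus
$l(v)\le4\cdot3^{k+1}\le C\log n$.
\end{proof}

In particular all lengths are at most $Cn\log n$, so finitely many values of
$n$ can be absorbed in the constant of \Eq{Goal}.

\subsection{Approximate expression with $o(n)$ steps}

Counting parameters does not restrict approximate expressions, and they can be
much shorter than precise ones.

\begin{theorem}
\label{Approx}
Let $2\pi/\log n\le s\le1$. Every $S\in U(n)$ equals $Ae^{iX}$ with $X\in\Hs$,
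\[
\|X\|_2\le s,\qquad \len A\le\frac{Cn\log(2\pi/s)}{\log\log n}.
\]
\end{theorem}

Put $r=\lfloor\frac1{10}\log_2n\rfloor$ and $K=2^r$. A {\em butterfly} is a
$K\times K$ matrix $B=B_{r-1}\cdots B_0$, where $B_j$ rotates each of the $K/2$
pairs of indices differing only in bit $j$, each pair by its own real angle. The
gain in Theorem~\ref{Approx} comes from the factor $\log r$ in the next lemma.

\begin{lemma}
\label{Pack}
There is a set $\Net$ of butterflies with $\log|\Net|\ge cKr\log r$ and
$\tr(B-B')^T(B-B')\ge K/4$ for all distinct $B,B'\in\Net$.
\end{lemma}

\begin{proof}
Take the angles among the multiples of $8/\sqrt r$ in $[0,\pi/2]$. There are
$g\ge\sqrt r/8$ values for each of the $J=Kr/2$ angles. The greedy
(Gilbert--Varshamov) choice gives at least $g^J/(2^Jg^{J/2})$ assignments, any two
of which differ in at least half of the angles. Consider two of them.

There is exactly one path from an input $x$ to an output $y$. The numbers
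$P=B_{yx}^2/K$ and $P'=(B'_{yx})^2/K$ are probability distributions on paths.
The signs of the entries depend only on the path, so
$K^{-1}\tr B^TB'=\sum\sqrt{PP'}$.

Let $\Omega$ be the set of paths meeting at least $r/4$ rotations whose angles
$\vartheta,\vartheta'$ differ. Under $P$ the position in each layer is uniform.
So the number of such rotations has mean at least $r/2$ and maximum at most $r$,
whence $P(\Omega)\ge1/3$. By Cauchy--Schwarz, the paths outside $\Omega$
contribute at most $\sqrt{2/3}$.

At each rotation the weights $\cos\vartheta\cos\vartheta'$ and
$\sin\vartheta\sin\vartheta'$ of the two continuations add up to
$\cos(\vartheta-\vartheta')$. Therefore
$\sqrt{PP'}=P''\prod\cos(\vartheta-\vartheta')$, with the product taken along
the path and $P''$ another probability distribution. So $\Omega$ contributes at
most $\cos(8/\sqrt r)^{r/4}\le e^{-8}$. Finally, $\sqrt{2/3}+e^{-8}<7/8$.
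\end{proof}

Let $n'=2K\lfloor n/2K\rfloor$. A {\em layer} on bit $j\le r$ is a direct sum of
arbitrary $2\times2$ unitaries on the pairs of indices below $n'$ that differ
only in bit $j$, and of the identity on the other indices.

\begin{lemma}
\label{Layer}
Every layer is within $CK/n$, in the norm $\|\cdot\|_1$, of a unitary of length
at most 24.
\end{lemma}

\begin{proof}
Let $E$ flip bit $j$ on $\mathbb C^{n'}$, and let $\sigma$ be the mask
$(-1)^{\text{bit }j}$. By the Euler decomposition, a layer acts on
$\mathbb C^{n'}$ as $De^{i\pi E/4}D'e^{i\pi E/4}D''$. So it suffices to
approximate $e^{i\pi E/4}\oplus1$ with length 12.

Write the cyclic shift by $2^j$ on $\mathbb Z_{n'}$ as $e^{ix}$. It anticommutes
with $\sigma$, and $E=\cos x+i(\sin x)\sigma$. The analytic periodic functions
\[
f_1(x)=\tfrac12\arctan(\cos x),\qquad f_2(x)=\arcsin(\sin x/\sqrt2)
\]
change sign under $x\mapsto x+\pi$, so they also anticommute with $\sigma$. Hence
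\begin{equation}
e^{if_1}e^{-i\pi\sigma/4}e^{if_2}e^{i\pi\sigma/4}e^{if_1}
=e^{2if_1}\cos f_2-(\sin f_2)\sigma=\frac{1+iE}{\sqrt2}.
\label{Split}
\end{equation}
On the left replace $e^{ix}$ by $\hat U^{2^j}$. The result consists of three
circulants and two masks. The unitaries $\hat U^{2^j}$ and $e^{ix}\oplus1$ differ
in at most $3K$ columns, hence by at most $6K/n$ in $\|\cdot\|_1$. A function
$\sum_ka_kz^k$ of a unitary $z$ is Lipschitz in this norm with constant
$\sum_k|ka_k|$, which is finite for $e^{if_1}$ and $e^{if_2}$. The last $n-n'$
indices add an error of at most $4K/n$.
\end{proof}

\begin{lemma}
\label{Pulse}
Let $X\in\Hs$, $\|X\|_2=1$ and $\|X\|_\infty\le\log n$. There is a Hermitian $H$
with $H^2=1$ such that $\tau(XH)\ge c\sqrt{r\log r/n}$ and $\len e^{itH}\le Cr$
for all real $t$.
\end{lemma}

\begin{proof}
Split the first $n'$ indices into consecutive blocks of size $2K$. We conjugate
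$X$ by a random matrix $QDF$. Here $Q\sim\nu$, $D_{jj}=1$ for odd $j$, and
$\bar D_{jj}=e^{i\phi}(\chi_j+i\chi_j')/\sqrt2$ for even $j$. The signs
$\chi_j,\chi'_j$ and the angle $\phi$ are uniform and independent. Fix a block,
and let $Y$ be the upper right $K\times K$ quarter of this diagonal block of
$(QDF)^\dagger X(QDF)$. We claim that
\begin{equation}
\E|Y|_\Net\ge cK\sqrt{r\log r/n},\qquad\text{where }
|Y|_\Net=\max_{B\in\Net}|\tr B^TY| .
\label{Width}
\end{equation}

We have $Y=Y^0+e^{i\phi}Y^++e^{-i\phi}Y^-$, with coefficients independent of
$\phi$. Since $|\cdot|_\Net$ is a seminorm, $\E|Y|_\Net\ge\E|Y^+|_\Net$. Let $a$
and $b$ run over the two halves of the block. Put $X'=Q^\dagger XQ$, and let
$u_b$ be the vector $F\ket b$ with its even entries set to zero. Then
\[
\tr B^TY^+=\sum_{j\text{ even}}\frac{\chi_j+i\chi'_j}{\sqrt2}\,t_j(B),\qquad
t_j(B)=\frac1{\sqrt n}\sum_{a,b}B_{ab}\,\omega^{-ja}\bra jX'\ket{u_b}.
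\]
By \Eq{Entry} and a union bound, all $|\bra jX'\ket{u_b}|$ with even $j$ are at
most $n^{-1/3}$, except with probability $CKn^{-1/3}$. In that case
$|t_j(B)|\le Kn^{-5/6}$ for every orthogonal $B$.

For any real matrix $B$,
\[
n\sum_{j\text{ even}}|t_j(B)|^2=\sum_{a,b,a',b'}B_{ab}B_{a'b'}
\bra{u_{b'}}X'\Delta_{a'-a}X'\ket{u_b},\quad
\Delta_k=\sum_{j\text{ even}}\omega^{jk}\ket j\bra j .
\]
Summing geometric series gives $\tau(\Delta_{a'-a})=\frac12\delta_{aa'}+O(1/n)$
and $\langle u_{b'}|u_b\rangle=\frac12\delta_{bb'}+O(1/n)$. The second Haar
moment is $\E X'\Delta X'=(n^2\tau(\Delta)-\Delta)/(n^2-1)$. Thus each
coefficient of this quadratic form has mean
$\frac14\delta_{aa'}\delta_{bb'}+O(1/n)$. By (B) and Lemma~\ref{Design} its
variance is at most $C\log^4n/n$. There are only $K^4\le n^{0.4}$ coefficients.
So with probability $1-o(1)$ we have $\sum_j|t_j(B)|^2\ge\tr B^TB/(8n)$ for all
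real $B$.

Fix a $Q$ with both properties. By Lemma~\ref{Pack}, the real vectors
$(\re t_j(B),-{\rm Im}\,t_j(B))_j$, $B\in\Net$, are $c\sqrt{K/n}$ apart. Now (C)
gives the lower bound $c\min(K\sqrt{r\log r/n},\,n^{-1/6})$. The first term is
the smaller one, and \Eq{Width} follows.

Choose $Q,D$ for which the sum of $|Y|_\Net$ over the blocks is at least its
mean. In each block take the maximizing $B$, multiplied by a phase that makes
$\tr B^\dagger Y$ nonnegative. Let $H_0$ be the direct sum of the matrices
$\left(\begin{smallmatrix}0&B\\B^\dagger&0\end{smallmatrix}\right)$ and of the
identity on the last $n-n'$ indices. Then
\[
\tau\bigl((QDF)^\dagger X(QDF)H_0\bigr)\ge c\sqrt{r\log r/n}-2K\log n/n .
\]
Moreover $H_0=Q_0\Sigma Q_0^\dagger$, where $\Sigma$ is a diagonal matrix of signs
and $Q_0$ is a product of $r+1$ layers. By Lemma~\ref{Layer}, there is $Q_1$ with
$\len Q_1\le Cr$ and $\|Q_1-Q_0\|_1\le CKr/n$. Take
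$H=(QDFQ_1)\Sigma(QDFQ_1)^\dagger$. The total error $CKr\log n/n$ in
$\tau(XH)$ is $o(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Approx}]
Suppose $S=Ae^{iX}$ with $X\in\Hs$, $\|X\|_\infty\le2\pi$ and $\|X\|_2>s$.
Initially $A$ is a scalar. Apply Lemma~\ref{Pulse} to $X/\|X\|_2$ and put
$t=\tau(XH)$. Then
\[
\|X-tH\|_2^2\le(1-cr\log r/n)\,\|X\|_2^2 .
\]
The exponential map does not increase the length of curves, so the geodesic
distance from $e^{itH}$ to $e^{iX}$ is at most $\|X-tH\|_2$. This distance is the
norm of the principal logarithm of $e^{-itH}e^{iX}$. Take the traceless part of
that logarithm for the new $iX$, and absorb $e^{itH}$ and the phase into $A$.
After $Cn\log(2\pi/s)/(r\log r)$ steps, each of length at most $Cr$, we have
$\|X\|_2\le s$.
\end{proof}

\subsection{The main product}

\begin{lemma}
\label{Frame}
There are $m\le2n$ tori $\tor_k=\tor_{Q_k}$, with $\len Q_k\le C$ and projectors
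$\Pi_k$, such that:
\begin{enumerate}
\item[(i)] $G=\sum_k\Pi_k$ has at most $\rho d$ eigenvalues below $\gamma$;
\item[(ii)] for all $\theta_k\in\tor_k$, the product
$\Phi(\theta)=e^{i\theta_1}\cdots e^{i\theta_m}$ has length at most
$(1+C\varepsilon)n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell=\lceil1/\varepsilon\rceil$. Tori are added in groups of $\ell$, with
bases $Q,Q\Gamma,\dots,Q\Gamma^{\ell-1}$ and $Q$ in the support of $\nu$. Powers
of $\Gamma$ are circulant, so these bases have bounded length. A group
contributes to $\Phi$ a factor
\[
QD_0\Gamma D_1\Gamma\cdots\Gamma D_{\ell-1}\Gamma^{1-\ell}Q^\dagger
\]
of length at most $\ell+C$. Thus (ii) will follow from
$m\le n/(1-\varepsilon)^2$.

By \Eq{Chirp}, the $j$th torus of a group is spanned, after complexification, by
the matrices $Q\hat U^{-jb}\hat V^bQ^\dagger$ with $b\ne0$. Up to phases, two
tori of a group share at most $\ell$ of these matrices, and the others are
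orthogonal. So the sum of their projectors dominates the projector $\Pi$ onto
their span. This span has dimension between $\ell(n-1)-\ell^3$ and $\ell n$, and
it has an orthonormal basis $QW_uQ^\dagger$ with fixed unitaries $W_u$.

Suppose that the current $G$ violates (i). Let $R$ be its spectral projector
below $\gamma$, of rank $\rho'd>\rho d$. The matrix element of $R$ between
$QW_uQ^\dagger$ and $QW_{u'}Q^\dagger$ has mean $\rho'\delta_{uu'}$. As a function
of $Q$ it has Lipschitz constant at most $4/\sqrt n$, so by (B) its variance is
at most $C/n^2$. Hence for some $Q$ in the support of $\nu$,
\[
\|\Pi R\Pi-\rho'\Pi\|_{\rm HS}^2\le C\ell^2 .
\]
Then $\Pi R\Pi$ has at least
$\ell(n-1)-\ell^3-C\ell^2/\rho^2\ge(1-\varepsilon)\ell n$ eigenvalues above
$\rho/2$. Since $(G+\gamma)^{-1}\ge R/(2\gamma)$, adding this group increases
$\Psi=\log\det(1+G/\gamma)$ by at least
\[
\log\det\bigl(1+\Pi(G+\gamma)^{-1}\Pi\bigr)
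\ge(1-\varepsilon)\ell n\log\frac\rho{4\gamma}
\ge(1-\varepsilon)^2\ell n\log\frac3\gamma .
\]
On the other hand, while $m\le2n$ we have $\tr G\le2d$, and concavity gives
$\Psi\le n^2\log(3/\gamma)$. So the process stops with
$m\le n/(1-\varepsilon)^2$.
\end{proof}

We shall need the partial products and their mean deviation from the identity,
\[
g_k=e^{i\theta_1}\cdots e^{i\theta_{k-1}},\qquad
\lambda(\theta)=\frac1m\sum_k\|g_k-1\|_2 .
\]
All products are ordered from left to right. For $Y_k\in\tor_k$,
\begin{equation}
\Phi(\theta+Y)=\Bigl(\prod_k\exp(ig_kY_kg_k^\dagger)\Bigr)\Phi(\theta).
\label{Shift}
\end{equation}

\subsection{Reduction of the error}

The deterministic estimate of Section~\ref{Exact} for the nonlinear terms of
$\Phi$ loses a power of $\log n$, which the accuracy $\delta$ cannot absorb. We
therefore first reduce the error by corrections that are independent and have
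mean zero. For them there is no such loss.

\begin{lemma}
\label{Prod}
(a) Let $Y_j$ be finitely many independent Hermitian random matrices of mean
zero, and let $h_j$ be fixed unitaries. Put $\sigma_j^2=\E\|Y_j\|_4^2$,
$\sigma^2=\sum_j\sigma_j^2$ and $P_k=\prod_{j\le k}\exp(ih_jY_jh_j^\dagger)$.
Then $\E\|P_k-1\|_2^2\le\sigma^2$ for all $k$, and the full product $P$ satisfies
\[
\E\bigl\|P-e^{i\sum Y_j}\bigr\|_2\le
C\sigma^{3/2}+C\Bigl(\sum_j\sigma_j^2\|h_j-1\|_2\Bigr)^{1/2}.
\]
(b) Let $y_1,\dots,y_w$ be independent identically distributed Hermitian matrices
with mean $X/w$. If $\|X\|_2\le\vartheta$ and $w\E\|y_1\|_4^2\le\vartheta^2$, then
\[
\E\Bigl\|\prod_\alpha e^{iy_\alpha}-e^{iX}e^{i(\sum y_\alpha-X)}\Bigr\|_2
\le C\vartheta^{3/2}.
\]
\end{lemma}

\begin{proof}
(a) Put $Y_j'=h_jY_jh_j^\dagger$. By independence,
\[
\E\|P_k-1\|_2^2=2\re\tau(1-\E P_k)\le2\sum_j\|\E e^{iY'_j}-1\|_1\le\sigma^2 .
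\]
For the second claim we may assume $\sigma\le1$. Write
\[
P-1-i\sum Y_j=i\sum(P_{j-1}-1)Y'_j+i\sum(Y'_j-Y_j)
+\sum P_{j-1}(e^{iY'_j}-1-iY'_j).
\]
The first two sums consist of martingale differences. We use H\"older's
inequality and the bound $\|h-1\|_4^2\le2\|h-1\|_2$ for unitary $h$. Their mean
square norms are then at most $2\sigma^3$ and $8\sum\sigma_j^2\|h_j-1\|_2$. The
last sum has mean norm at most $\sigma^2/2$.

It remains to replace $1+iY$ by $e^{iY}$ for $Y=\sum Y_j$. Comparison of
singular values gives $\|\sqrt{1+Y^2}-1\|_2\le\|P-1-iY\|_2$. Also
$|e^{iy}-1-iy|\le C(\sqrt{1+y^2}-1)$ for real $y$. So the replacement costs only
a constant factor.

(b) Assume $\vartheta\le1$, and put $Y_\alpha=y_\alpha-X/w$, so that
$\sigma\le2\vartheta$. By \Eq{Trot}, replacing each $e^{iy_\alpha}$ by
$e^{iX/w}e^{iY_\alpha}$ causes a total mean error of at most
\[
\|X\|_4\,\sigma/\sqrt w\le n^{1/4}\|X\|_2\,\sigma/\sqrt w\le2\vartheta^2 .
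\]
The new product is $e^{iX}\prod\exp(ih_\alpha Y_\alpha h_\alpha^\dagger)$ with
$h_\alpha=e^{-iX(w-\alpha)/w}$, and (a) applies.
\end{proof}

\begin{lemma}
\label{Step}
Let $S=Ae^{iX}\Phi(\theta)$ with $X\in\Hs$ and $\|X\|_2\le s\le\delta$. Then also
$S=A'e^{iX'}\Phi(\theta')$ with $X'\in\Hs$ and
\begin{gather*}
\len A'\le\len A+Cw,\qquad \lambda(\theta')\le\lambda(\theta)+C\kappa s,\\
\|X'\|_2\le Cs\bigl(\kappa^{3/2}\sqrt s+\kappa\sqrt{\lambda(\theta)}
+\sqrt{\rho/\eta}\bigr).
\end{gather*}
\end{lemma}

\begin{proof}
{\em First sample.} Take independent $Q'_1,\dots,Q'_w\sim\nu$ and put
\[
y_\alpha=\frac{n+1}w\,\Pi_{Q'_\alpha}X,\qquad
\xi=X-\sum_\alpha y_\alpha,\qquad A_1=\prod_\alpha e^{iy_\alpha}.
\]
Then $\len A_1\le Cw$ and $\E y_\alpha=X/w$. By \Eq{Entry},
$w\E\|y_\alpha\|_4^2\le Cs^2/\eta$. Lemma~\ref{Prod}(b) gives
\begin{equation}
\E\|A_1-e^{iX}e^{-i\xi}\|_2\le C(\kappa s)^{3/2}.
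\label{E1}
\end{equation}
The noise $\xi$ may be larger than $X$, but it has no preferred direction. By
\Eq{Iso} and independence, for every $W\in\Hs$,
\begin{equation}
(\E\langle W,\xi\rangle^4)^{1/4}\le\frac{Cs}{n\sqrt\eta}\|W\|_2 .
\label{Noise}
\end{equation}
Let $R$ be the spectral projector of $G$ below $\gamma$. Summing over orthonormal
bases, we obtain
\begin{equation}
\E\|\xi\|_2^2\le Cs^2/\eta,\qquad \E\|R\xi\|_2^2\le Cs^2\rho/\eta .
\label{E2}
\end{equation}
Put $\xi'=(1-R)\xi$ and $\xi_k=\Pi_kG^{-1}\xi'\in\tor_k$, with the inverse taken
on the range of $1-R$. Then $\sum_k\xi_k=\xi'$. The eigenvalue of $\xi_k$ on a
basis vector $v$ of its torus is $\langle W,\xi\rangle$, where
$W=G^{-1}(1-R)(n\ket v\bra v-1)$ has norm at most $\sqrt n/\gamma$. So
\Eq{Noise} gives
\begin{equation}
\E\|\xi_k\|_4^2\le\frac{Cs^2}{\gamma^2\eta n},\qquad
\E u^2\le C\kappa^2s^2\quad\text{for }u^2=\frac mw\sum_k\|\xi_k\|_4^2 .
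\label{Flat}
\end{equation}

{\em Second sample.} Condition on the first sample, and write $\E'$ for the
conditional mean. For $\alpha\le w$ and $k\le m$, let independently
$z_{\alpha k}=(m/w)\xi_k$ with probability $1/m$, and $z_{\alpha k}=0$ otherwise.
Put
\[
A_2=\prod_\alpha\prod_ke^{iz_{\alpha k}},\qquad
Y_k=\xi_k-\sum_\alpha z_{\alpha k},\qquad P=\prod_k\exp(ig_kY_kg_k^\dagger).
\]
On average $A_2$ has at most $w$ nontrivial factors, so $\E'\len A_2\le Cw$. The
sums $Z_\alpha=\sum_kz_{\alpha k}$ are independent and identically distributed,
with mean $\xi'/w$, and $\sum Z_\alpha-\xi'=-\sum Y_k$. Adding the variance and
the squared mean gives
\[
\E'\Bigl(\sum_k\|z_{\alpha k}\|_4\Bigr)^2\le2u^2/w .
\]
By \Eq{Trot}, $A_2$ differs from $\prod e^{iZ_\alpha}$ by at most $2u^2$ in the
mean. Lemma~\ref{Prod}(b) now yields
\begin{equation}
\E'\|A_2-e^{i\xi'}e^{-i\sum Y_k}\|_2\le2u^2+C(u+\|\xi\|_2)^{3/2}.
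\label{E3}
\end{equation}
The matrices $Y_k\in\tor_k$ are conditionally independent with mean zero, and
$\E'\|Y_k\|_4^2\le(m/w)\|\xi_k\|_4^2$. By Lemma~\ref{Prod}(a),
\begin{equation}
\E'\|P-e^{i\sum Y_k}\|_2\le Cu^{3/2}
+C\Bigl(\frac mw\sum_k\|\xi_k\|_4^2\,\|g_k-1\|_2\Bigr)^{1/2}.
\label{E4}
\end{equation}

{\em Conclusion.} Combine (\ref{E1}) and (\ref{E2})--(\ref{E4}) with
$\|e^{i\xi'}-e^{i\xi}\|_2\le\|R\xi\|_2$:
\[
\E\|A_1A_2P-e^{iX}\|_2\le
C\bigl((\kappa s)^{3/2}+\kappa s\sqrt{\lambda(\theta)}+s\sqrt{\rho/\eta}\bigr).
\]
Put $\theta'=\theta+Y$. Its partial products are $P_{k-1}g_k$. So
$\lambda(\theta')-\lambda(\theta)$ is at most $m^{-1}\sum_k\|P_{k-1}-1\|_2$, and
this average has mean at most $C\kappa s$. By Markov's inequality, there is an
outcome in which the error, this average and $\len A_2$ are all at most four
times their means. By \Eq{Shift},
\[
S=AA_1A_2\cdot(A_1A_2)^\dagger e^{iX}P^\dagger\cdot\Phi(\theta').
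\]
The middle factor is $e^{iX'}$ up to a phase, which is absorbed into $A'$.
\end{proof}

Start with $\theta=0$ and Theorem~\ref{Approx} for $s=\delta$, which takes length
$Cn/\sqrt L$. Apply Lemma~\ref{Step} with $s=\delta,\delta/2,\delta/4,\dots$
Throughout, $\lambda(\theta)\le2C\kappa\delta$. By \Eq{Par} the bracket in the
lemma then tends to zero uniformly, so each step does halve $s$. The first
$\lceil L^2\rceil$ steps add length $CL^2w\le Cn/L$. We arrive at
\begin{equation}
\begin{gathered}
S=Ae^{iX}\Phi(\theta),\qquad \len A\le Cn/\sqrt L,\\
\lambda(\theta)\le C\kappa\delta,\qquad \|X\|_2\le s_*=2^{-L^2}.
\end{gathered}
\label{Small}
\end{equation}
The number $s_*$ is smaller than any fixed power of $1/\log n$.

\subsection{Removal of the error}
\label{Exact}

Fix $\theta$ and $g_k$ from \Eq{Small}. Consider a list of $2w+m$ tori. The first
$2w$ will be chosen below, and the last $m$ are $g_k\tor_kg_k^\dagger$. Let
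$Y=(Y_k)$ denote a tuple with one element in each torus. Halve the index set
repeatedly, down to single points. This gives a binary tree of intervals $I$ with
$b\le C\log n$ levels. Put
\[
Y_I=\sum_{k\in I}Y_k,\qquad \tn Y^2=\sum_I\|Y_I\|_2^2 .
\]
Call a subspace of $\Hs$ {\em covered} if each of its elements $Z$ equals
$\sum_kY_k$ for some $Y$ with $\tn Y\le(\log n)^C\|Z\|_2$.

\begin{lemma}
\label{Cover}
The first $2w$ tori can be chosen, with bases of length at most $C$, so that all
of $\Hs$ is covered.
\end{lemma}

\begin{proof}
Give $\bigoplus_k\tor_k$ the norm $|Y|^2=\sum\|Y_k\|_2^2$, and consider the maps
$J_0Y=\sum Y_k$ and $JY=\sum g_kY_kg_k^\dagger$. Computing with the orthonormal
matrices $\sqrt n\ket v\bra v$, where $v$ runs over the basis of $\tor_k$, we get
\[
\|J-J_0\|_{\rm HS}^2\le4n\sum_k\|g_k-1\|_2^2\le8nm\lambda(\theta).
\]
We intersect three subspaces.
\begin{itemize}
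\item By Lemma~\ref{Frame}, $\|J_0Y\|_2\ge\sqrt\gamma|Y|$ on a subspace of
dimension at least $(1-\rho)d$.
\item We have $\|(J-J_0)Y\|_2\le\frac12\sqrt\gamma|Y|$ on a subspace of
codimension at most $32nm\lambda(\theta)/\gamma\le\rho d$.
\item The quadratic form $\tn{(g_kY_kg_k^\dagger)_k}^2$, with zeros in the first
$2w$ places, has trace at most $bmn$. So it is at most $Cb|Y|^2/\rho$ on a
subspace of codimension at most $\rho d$.
\end{itemize}
The image of the intersection under $J$ is covered and has codimension at most
$3\rho d$.

Suppose now that a covered subspace has codimension at most $\beta d$, where
$\beta\ge1/n$. Let $R$ project onto its orthogonal complement. We show that $w$
new tori reduce the codimension to at most $4de^{-c\eta/\beta}$.

For $Q\sim\nu$ consider $B=R\Pi_QR$ on the range of $R$. For $Z$ in this range,
Lemma~\ref{Moments} gives
\[
\E\|BZ\|_2^2\le\bigl((n+1)^{-2}+C\beta d\,n^{-3}\bigr)\|Z\|_2^2
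\le\frac{t}{2(n+1)}\|Z\|_2^2,\qquad t=C'\beta ,
\]
with an absolute constant $C'$. The truncation $B'=\min(B,t)$ satisfies
$B'\ge B-B^2/t$. Hence $\E B'\ge\frac1{2(n+1)}$ and
$\E e^{-B'/t}\le1-\frac1{4t(n+1)}$.

For independent identically distributed symmetric operators $O_\alpha$ on a space
of dimension at most $d$, the Golden--Thompson inequality gives
$\E\tr\exp\sum_{\alpha\le w}O_\alpha\le d\,\|\E e^{O_1}\|^w$, as in \cite{AW}.
Take $w$ independent copies of $Q$, and let $G'$ be the sum of their projectors
$\Pi'_\alpha$. With $O_\alpha=-B'_\alpha/t$ we find that the mean number of
eigenvalues of $RG'R\ge\sum B'_\alpha$ below $\frac{w}{8(n+1)}$, on the range of
$R$, is at most
\[
d\exp\Bigl(-\frac{w}{8t(n+1)}\Bigr)\le de^{-c\eta/\beta}.
\]
With $O_\alpha=\Pi'_\alpha$ we find $\E\tr e^{G'}\le e^2d$. So there is a choice
with at most $4de^{-c\eta/\beta}$ such eigenvalues and with $\|G'\|\le3\log n$.

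Let $Z$ lie in the span of the other eigenvectors. Put $Z'=(RG'R)^{-1}Z$ and
$Y_\alpha=\Pi'_\alpha Z'$. Then $\|Z'\|_2\le C\|Z\|_2/\eta$ and
\[
\tn Y\le\sqrt b\,\|G'\|\,\|Z'\|_2,\qquad \sum_\alpha Y_\alpha=Z+(1-R)G'Z' .
\]
The last term lies in the subspace that is already covered, and its norm is at
most $3\|Z'\|_2\log n$. Subtracting its representation, we add all such $Z$ to
the covered subspace, with a larger exponent $C$.

Apply this step twice. With $\beta=3\rho$ the codimension falls to
$4de^{-cL^2}\le d/\log^2n$. With $\beta=1/\log^2n$ it falls to
$4de^{-c\eta\log^2n}<1$.
\end{proof}

\begin{lemma}
\label{Low}
With these tori and with $X$ from \Eq{Small}, there are $Y$, a real $\phi$ and a
unitary $T$ such that
\[
e^{iX}=T^\dagger e^{i\phi}\prod_ke^{iY_k},\qquad \rank(T-1)\le n/\log^2n .
\]
\end{lemma}

\begin{proof}
We first bound the nonlinear terms. Put $h_I=\prod_{k\in I}e^{iY_k}$. Induction
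on the tree with \Eq{Trot} gives
$\|h_I-e^{iY_I}\|_1\le\frac12\sum_{I'\subsetneq I}\|Y_{I'}\|_2^2$. A difference of
two unitaries satisfies $\|\cdot\|_2^2\le2\|\cdot\|_1$. Therefore
\[
\|h_I-1\|_2^2\le2\sum_{I'\subseteq I}\|Y_{I'}\|_2^2,\qquad
\sum_I\|h_I-1\|_2^2\le2b\,\tn Y^2 .
\]
Write the derivative of $h_I$ in a direction $\Delta=(\Delta_k)$ as
$i(\Delta_I+E_I)h_I$. For single points $E_I=0$. If $I$ has left half $I'$ and
right half $I''$, then
\[
E_I=E_{I'}+h_{I'}E_{I''}h_{I'}^\dagger
+(h_{I'}\Delta_{I''}h_{I'}^\dagger-\Delta_{I''}).
\]
The last term has $\|\cdot\|_1\le2\|h_{I'}-1\|_2\|\Delta_{I''}\|_2$. By
Cauchy--Schwarz, the term $E$ belonging to the whole product satisfies
\begin{equation}
\|E\|_1\le C\sqrt b\,\tn Y\,\tn\Delta .
\label{Der}
\end{equation}

Now choose $Y$ and $\phi$ to minimize
\[
\|T-1\|_1+\tn Y^2,\qquad T=e^{i\phi}\Bigl(\prod_ke^{iY_k}\Bigr)e^{-iX}.
\]
The minimum exists, and comparison with $Y=0$, $\phi=0$ shows that it is at most
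$s_*$. So $\tn Y\le\sqrt{s_*}$, and at most $s_*n$ eigenvalues $e^{i\vartheta}$ of
$T$ have $\pi/2<|\vartheta|\le\pi$.

Let $\mu n$ be the number of eigenvalues with $0<|\vartheta|\le\pi/2$. Let $Z$ act
as ${\rm sign}\,\vartheta$ on their eigenvectors and as zero on the others, so
that $\|Z\|_2^2=\mu$. By Lemma~\ref{Cover} there is $\Delta$ with
$\sum\Delta_k=\tau(Z)-Z$ and $\tn\Delta\le(\log n)^C\sqrt\mu$. Move to
$Y+t\Delta$ and $\phi-t\tau(Z)$, with small $t>0$. Then $T$ becomes
\[
e^{-itZ}T+itET+O(t^2).
\]
Since $|e^{i\vartheta}-1|=2\sin(|\vartheta|/2)$, the right derivative of
$\|e^{-itZ}T-1\|_1$ at $t=0$ is at most $-\mu/\sqrt2$. Minimality and \Eq{Der}
therefore imply
\[
\mu/\sqrt2\le\|E\|_1+2\tn Y\,\tn\Delta\le(\log n)^C\sqrt{s_*\mu}.
\]
Thus $\rank(T-1)\le(\mu+s_*)n\le(\log n)^Cs_*n\le n/\log^2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Insert Lemma~\ref{Low} into \Eq{Small}. By \Eq{Shift}, the last $m$ factors
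$e^{iY_k}$ only change the parameters of the main product. For some $\theta''$
we thus have, exactly,
\[
S=e^{i\phi}\,A\,T^\dagger\Bigl(\prod_{k\le2w}e^{iY_k}\Bigr)\Phi(\theta'').
\]
By \Eq{Small} and Lemmas~\ref{RankOne}, \ref{Cover} and \ref{Frame}, the four
matrix factors have lengths at most $Cn/\sqrt L$, $Cn/\log n$, $Cw$ and
$(1+C\varepsilon)n$. Their sum is at most $n+CnL^{-1/3}$. This is \Eq{Goal},
from which the theorem was deduced in Section~\ref{Weyl}.
\end{proof}

\section{Discussion}
\label{Disc}

The precise expression of \cite{Vlasov} holds for any number of steps, at the
price of a complex Hamiltonian. By Theorem~\ref{Main}, a real Hamiltonian of the
form (\ref{Mech}) is enough for all gates with $(\frac12+o(1))n$ steps, while
with fewer than $(n+1)/2$ steps it describes almost none. All paths then have
weights of the same modulus, and no limit $\Delta t\to0$ is taken.

Other discrete actions have been studied since \cite{Vlasov}. Penney, Koh and
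Spekkens \cite{PKS} identify a classical action for Clifford circuits. Pach\'on
and G\'omez \cite{PG} give a path sum for the Wigner propagator in odd prime
dimension, which for a general Hamiltonian becomes exact as $N\to\infty$.

\smallskip

The closest results concern matrix factorization. Huhtanen and Per\"am\"aki
\cite{HP} use $2n-1$ diagonal and circulant factors, which need not be unitary.
Idel and Wolf \cite{IW} use unitary factors, but with Fourier transforms of
varying size. In the present model, L\'opez Pastor, Lundeen and Marquardt
\cite{LLM} proved $M(n)\le6n+1$, and Girouard and Quesada \cite{GQ} proved
$M(n)\le2n+5$, both for even $n$. In \cite{GQ} odd dimensions are embedded into
larger ones. These constructions simulate a mesh of beam splitters, and in
\cite{GQ} about half of the masks serve essentially to build the mesh. In
Lemma~\ref{Frame} the share of such auxiliary masks tends to zero.

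Numerical work suggested that $n+1$ masks might be enough \cite{Saygin}.
\'Alvarez-Vizoso and Barral \cite{AB} showed that this is false as an exact
statement, by proving $6\le M(4)\le7$. Theorem~\ref{Main} establishes its
asymptotic form, $M(n)/n\to1$.

\smallskip

Besides (A)--(C), the proof adapts several known ideas. The convexity argument in
Lemma~\ref{Design} is standard for weighted designs, {\em cf\/} Ref.~\cite{Kane}.
Lemma~\ref{RankOne} is related to amplitude amplification with adjustable phases
\cite{BHMT}. Beam splitter layers were built from circulants in \cite{LLM}, and
\Eq{Split} is a variant that works approximately in every dimension. The use of
a spectral potential in Lemma~\ref{Frame} is in the spirit of \cite{BSS}. The
sampling in Lemma~\ref{Step} is a form of Maurey's empirical method.
Lemma~\ref{Low} combines the dyadic decomposition of Rademacher and Menshov with
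the principle that minimizing a trace norm produces low rank \cite{RFP}.

\smallskip

The result has clear limits. The constants are not optimized and the relative
error decays very slowly. For dimensions of practical interest the explicit
construction of \cite{GQ} remains the better one. A mask with arbitrary phases
is counted as one operation, so no efficient qubit circuit is implied. The true
order of $M(n)-n$ is still unknown. In particular, it is open whether this
difference is bounded.

\end{document}
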